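# Exact relations between trap energy and optical absorption in models of oxygen-depleted YBCO

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the relation between the trap energy measured in Poole-Frenkel conduction and the infrared absorption of the trapped carrier, two quantities recently found to follow each other in oxygen-depleted YBa₂Cu₃O₇₋δ. We consider a carrier bound to a charged defect and coupled, with any strength, to harmonic modes of the host. We prove that the ionization energy and a whole family of mean absorption energies rise together when screening is reduced. We also prove that the ionization energy cannot exceed the harmonic mean of the absorption for a carrier in a plane, or 4/3 of it in three dimensions, whatever the coupling and the screening length. For a polar host, optical first moments bound it on both sides. These results replace an empirical correlation by inequalities without adjustable parameters, and restrict the conditions under which the two energies can coincide.

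## I. INTRODUCTION

Oxygen content decides whether YBa₂Cu₃O₇₋δ (YBCO) is an insulator or a superconductor [1], and it controls the resistance of metal-YBCO memristive contacts [2]. Carriers bound to oxygen defects have been sought both in dc transport and in the mid-infrared conductivity [3,4]. Acha et al. [5] brought the two probes together. Describing four Pt-YBCO interfaces (0.12 ≤ δ ≤ 0.56) with a Poole-Frenkel (PF) element, they found a trap energy $\phi_T$ that grows with δ and follows the optical peak $E_I$. They took this as support for reading $E_I$ as an ionization energy.

Such an agreement is not automatic, since the lattice relaxes during thermal ionization but not during photon absorption [6]. In La₂CuO₄₊ᵧ the two energies are 0.035 and 0.13 eV [7]. Their ratio is known in limiting cases, such as a rigid lattice or Pekar's strong-coupling theory [8]. At arbitrary coupling, sum rules relate the energy of a *free* polaron to its absorption [9]. Others bound the absorption *threshold* by spectral moments [10], but excited levels and phonons place that threshold below the ionization energy.

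A separate line of work uses correlation inequalities. Those of Ginibre and of Fröhlich and Park [11] have analogues for potential wells without phonons [12], while Gaussian correlation and FKG inequalities give monotonicity and enhanced binding for polarons [13]. To our knowledge, these methods have not been used to compare ionization energies with optical spectra.

Here, we make that comparison without approximating the carrier-lattice interaction. We derive the common trend [Eq. (8)], a universal ceiling on the trap energy [Eq. (12)] and a two-sided bound for polar hosts [Eq. (14)]. The work is theoretical and reports no new measurements.

## II. THEORETICAL DETAILS

We take one carrier in $d$ dimensions, with $d=2$ representing a CuO₂ plane. In units $\hbar=2m=1$, with $r=|x|$,

$$H=p^2+V(x)+H_b+H_{\rm int},\tag{1}$$

$$H_b=\sum_j\int\omega_j(q)\,a_j^\dagger(q)a_j(q)\,dq,\qquad H_{\rm int}=\sum_j\int v_j(q)\left[a_j(q)e^{iq\cdot x}+{\rm h.c.}\right]dq .$$

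The frequencies $\omega_j>0$ and the real couplings $v_j$ are even in $q$, with $\sum_j\int v_j^2(1+1/\omega_j)\,dq<\infty$. They are otherwise arbitrary. For $d=2,3$ we also admit the Fröhlich model, which has one dispersionless branch with $v^2\propto|q|^{1-d}$. It is the norm-resolvent limit of models with a cutoff in $q$ [14].

The trap is $V(x)=-\int u(q)\cos(q\cdot x)\,dq$, with $u\ge0$ and $0\le -V\le\beta/r$. Our main case is the screened Coulomb center in $d=2,3$,

$$V=-\beta\,\frac{e^{-kr}}{r},\qquad u\propto\beta\,(q^2+k^2)^{-(d-1)/2},\qquad k\ge0 .\tag{2}$$

Any other trap is assumed to have integrable $u$.

Let $E$ and $E_0$ be the lowest energies of $H$ and of $H_0=H-V$. The thermal ionization energy is

$$\phi=E_0-E,\tag{3}$$

which includes full lattice relaxation in both states. We consider traps that bind, meaning that $\phi>0$ and that $E$ is a nondegenerate eigenvalue with eigenvector $\psi$. Brackets denote averages in $\psi$.

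As in Ref. [5], we assume that the PF activation energy comes from the carrier density and not from the mobility. Then $k_B\phi_T=\phi$ for compensated traps and $k_B\phi_T=\phi/2$ for uncompensated ones [15].

The zero-temperature conductivity of the trapped carrier, averaged over polarizations and normalized, is

$$d\nu(\omega)=\frac1d\sum_{i,n}\omega_n\,|\langle n|x_i|\psi\rangle|^2\,\delta(\omega-\omega_n)\,d\omega ,\tag{4}$$

where $\omega_n$ are the excitation energies. We define mean absorption energies $\Omega_a=(\int\omega^a d\nu)^{1/a}$ for $-1\le a\le1$, with $\Omega_0$ given by continuity. Thus $\Omega_1$ is the centroid, and

$$\Omega_{-1}=\int_0^\infty\sigma(\omega)\,d\omega\Big/\int_0^\infty\frac{\sigma(\omega)}{\omega}\,d\omega$$

is the harmonic mean. Neither the mass nor the density of traps is needed to measure them.

For any real, bounded Lipschitz function $g(x)$, the double commutator with $H$ gives

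$$\langle g\psi|H-E|g\psi\rangle=\langle|\nabla g|^2\rangle .\tag{5}$$

We show below that $\langle r^2\rangle$ is finite, so Eq. (5) extends to $g=x_i$ and confirms that $\int d\nu=1$. Inversion symmetry gives $\langle x\rangle=0$, and $(H-E)x_i\psi=-2ip_i\psi$. Hence

$$\Omega_{-1}=\frac{d}{\langle r^2\rangle},\qquad \Omega_1=\frac{4\langle p^2\rangle}{d}.\tag{6}$$

## III. RESULTS AND DISCUSSION

We begin with the dependence on oxygen content. We say that system 1 *dominates* system 2 if they have the same mass and mode frequencies, while $u_1\ge u_2$ and $v_{j,1}^2\ge v_{j,2}^2$ for all $q$. For Eq. (2), raising $\beta$ or lowering $k$ produces a dominating system. Section A of the Supplementary Information shows that domination cannot decrease any of

$$\phi,\qquad\langle\cos q\cdot x\rangle,\qquad F(q,\tau)=\langle e^{iq\cdot x}\psi|e^{-\tau(H-E)}|e^{iq\cdot x}\psi\rangle\quad(\tau>0).\tag{7}$$

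The last quantity controls the absorption. Since $1-e^{-\tau(H-E)}$ annihilates $\psi$, taking $q\to0$ along axis $i$ gives

$$\frac{1-F}{q^2}\to\langle x_i\psi|1-e^{-\tau(H-E)}|x_i\psi\rangle .$$

The average of this limit over the axes is

$$M(\tau)=\int\frac{1-e^{-\omega\tau}}{\omega}\,d\nu ,$$

so domination cannot increase $M(\tau)$. Rescaling $\tau$ by $\omega$ inside the integrals shows that, with positive constants $C_a$,

$$\int\omega^a d\nu=C_a\int_0^\infty \frac{M(\tau)}{\tau^{a+2}}\,d\tau\qquad(-1<a<0),$$

$$\int\omega^a d\nu=C_a\int_0^\infty \frac{\tau-M(\tau)}{\tau^{a+2}}\,d\tau\qquad(0<a<1).$$

The negative moments therefore fall and the positive ones rise. Including $a=0,\pm1$ by continuity, we obtain our first result. If system 1 dominates system 2, then

$$\boxed{\ \phi^{(1)}\ge\phi^{(2)}\quad\text{and}\quad\Omega_a^{(1)}\ge\Omega_a^{(2)}\quad\text{for all }-1\le a\le1.\ }\tag{8}$$

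Removing oxygen from YBCO removes mobile holes. If its effect on a trap is to weaken the screening, Eq. (8) makes the thermal and optical energies grow together at every coupling, as reported in Ref. [5]. The statement concerns means, and applies to the peak to the extent that the peak follows them.

The trend alone does not identify the band as a transition to the continuum. For example, the strongest line of a rigid Coulomb center in a plane lies at $8\phi/9$. It follows $\phi$ exactly, although it ionizes nothing.

We next compare the magnitudes. Since $H_0\ge E_0$, we have $H-E\ge\phi+V$. Equation (5) then yields the Agmon-type estimate [16]

$$\phi\langle g^2\rangle\le\langle|\nabla g|^2\rangle+\langle g^2|V|\rangle .$$

Take $g=\min(r,R)$. The right side is at most $1+\beta\langle g^2\rangle^{1/2}$, so $\langle g^2\rangle$ is bounded uniformly in $R$. Letting $R\to\infty$ shows that $\langle r^2\rangle$ is finite and that

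$$\phi\langle r^2\rangle\le1+\langle r^2|V|\rangle .\tag{9}$$

The last term still depends on the unknown coupled state. To remove this dependence, choose a function

$$s(x)=\int(1-\cos q\cdot x)\,dm(q),\qquad dm\ge0,\qquad s\ge r^2|V| .\tag{10}$$

The coupled system dominates the rigid one, which has the same trap and $v_j=0$. Whenever the rigid trap binds, Eq. (7) therefore gives $\langle s\rangle\le\langle s\rangle_{\rm rigid}$. With Eqs. (6) and (9),

$$\phi\le\frac{1+\langle s\rangle_{\rm rigid}}{d}\,\Omega_{-1}.\tag{11}$$

The coefficient contains no property of the phonons. The choice $s=\beta r$, for which $dm\propto|q|^{-d-1}dq$, is always allowed. Equation (11) thus also covers a CuO chain with a defect at distance $b$ from its axis, $V=-\beta(x^2+b^2)^{-1/2}$, with a coefficient that depends on $\beta b$.

For the screened Coulomb center we choose instead

$$s=\beta\,\frac{1-e^{-kr}}{k},$$

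understood as $\beta r$ at $k=0$. This satisfies Eq. (10), because $e^{-kr}$ is the Fourier transform of a probability density and $1-e^{-t}\ge te^{-t}$. Section B proves that $\langle s\rangle\le d(d-1)/2$ for all $\beta$ and $k$, including the case in which only the coupled system binds. This gives our main result. For every screened Coulomb trap and every host in Eq. (1),

$$\boxed{\ \phi\le\Omega_{-1}\quad(d=2),\qquad\qquad\phi\le\tfrac43\,\Omega_{-1}\quad(d=3).\ }\tag{12}$$

Since $\Omega_a$ increases with $a$, the same bounds hold for all the other means.

The rigid unscreened center has $\psi\propto e^{-\kappa r}$, $\phi=\kappa^2$ and $\langle r^2\rangle=d(d+1)/4\kappa^2$, with $\kappa=\beta/(d-1)$. Its ratio $\phi/\Omega_{-1}$ is $3/4$ in a plane and $1$ in three dimensions. Both constants in Eq. (12) are therefore within a factor $4/3$ of the best possible ones.

The magnetic background of a cuprate need not be harmonic. For $k=0$ a weaker ceiling holds for *any* host that is invariant under continuous translations and inversion, and whose coupling to the carrier commutes with $x$. Equations (5), (6) and (9) remain valid in that case.

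Moreover $\phi\ge\kappa^2$, by an argument of Griesemer, Lieb and Loss [17]. Let $\chi$ be the normalized rigid ground state and $\Psi$ any normalized state. The operator $H_0+V(x-x_0)$ is bounded below by $E$. Evaluating it in $\chi(x-x_0)\Psi$ and integrating over $x_0$ gives $E\le\langle\Psi|H_0|\Psi\rangle-\kappa^2$, as claimed.

With $z=(\phi\langle r^2\rangle)^{1/2}$, Eq. (9) now implies $z^2\le1+(d-1)z$. Consequently,

$$\phi\le1.31\,\Omega_{-1}\quad(d=2),\qquad\qquad\phi\le1.95\,\Omega_{-1}\quad(d=3).\tag{13}$$

For the Fröhlich model with the trap of Eq. (2), the contribution of lattice relaxation can be separated. Let $E_p=-E_0$ be the free polaron energy. Let $\Omega_1^f$ be the centroid of the free polaron's conductivity, with its zero-frequency peak included in the normalization. Section C proves that, at every coupling,

$$\boxed{\ \frac d4\,\Omega_1-E_p-\beta k\ \le\ \phi\ \le\ \frac d2\left(\Omega_1-\Omega_1^f\right),\qquad E_p\le\frac d2\,\Omega_1^f .\ }\tag{14}$$

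For $k=0$, the lower bound is an equality both in a rigid lattice and in Pekar's adiabatic theory. The upper bound involves only the *shift* of the centroid upon trapping.

Equation (14) also lets transport and optics together bracket the polaron energy. For an unscreened center in a plane,

$$\tfrac12\Omega_1-\phi\le E_p\le\Omega_1-\phi .\tag{15}$$

A trap energy close to the optical centroid therefore requires a small $E_p$. Conversely, $\phi/\Omega_1\to0$ at strong coupling. Indeed, $\Omega_1\ge2E_p/d$ diverges, while $\phi\le\beta\langle1/r\rangle\le2\kappa\langle p^2\rangle^{1/2}$ grows at most as $\Omega_1^{1/2}$.

Finally, we apply the planar ceiling to the proposed equality $k_B\phi_T=E_I$. Suppose first that the absorption is symmetric about $E_I$, with variance $w^2$. Pairing $\omega=E_I\pm t$ and using convexity in $t^2$ gives $\int d\nu/\omega\ge E_I/(E_I^2-w^2)$. Hence

$$k_B\phi_T\le\phi\le E_I-\frac{w^2}{E_I}.\tag{16}$$

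A symmetric band of nonzero width must peak strictly above the trap energy.

Suppose next that the band is a Lorentz oscillator, $\sigma\propto\omega^2/[(\omega^2-E_I^2)^2+\Gamma^2\omega^2]$, with $\Gamma=2E_I\cos\theta\le2E_I$. Direct integration gives

$$\Omega_{-1}=\frac\pi2\,\frac{\sin\theta}{\theta}\,E_I\le\frac\pi2E_I .$$

This shape is compatible with $\phi=E_I$. However, the PF prefactor written in Ref. [5] contains $(N_CN_D)^{1/2}$, where $N_C$ is the band density of states and $N_D$ the donor density. This is the uncompensated form: it follows from $n^2\propto N_CN_De^{-\phi/k_BT}$ and goes with $k_B\phi_T=\phi/2$. In that regime,

$$k_B\phi_T\le\tfrac12\Omega_{-1}\le\frac\pi4E_I<0.79\,E_I .\tag{17}$$

For the peaks at 0.12, 0.22 and 0.58 eV extracted in Ref. [5], the limits would be 0.10, 0.18 and 0.46 eV. Within the planar model, equality of the two energies needs either compensated traps or an absorption with $\Omega_{-1}\ge2E_I$.

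These examples assign the whole absorption to one band. If the band holds only a fraction $f$ of the carrier's oscillator strength, then $\int d\nu/\omega\ge f/\Omega_{-1}^{\rm band}$, and the limits are multiplied by $1/f$.

The results are exact for an isolated trap and a parabolic band. Real samples contain many vacancies, which enter here only through the screening and the host modes. We do not calculate the curve $\phi_T(\delta)$, and we have not determined the optimal constants in Eq. (12).

## IV. CONCLUSIONS

We have related the thermal ionization energy of a trapped carrier to its optical absorption at arbitrary coupling to the lattice. Reduced screening raises the ionization energy and the mean absorption energies together, which accounts for the trend seen in oxygen-depleted YBCO. The harmonic mean of the absorption sets a ceiling on the ionization energy that is independent of the phonon spectrum and of the screening length. In a polar host, first moments also give a floor and bracket the polaron energy. A coincidence between a PF trap energy and an optical peak thus constrains the line shape, the compensation and the lattice relaxation, and these constraints can be tested by measuring both on the same film.

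## SUPPLEMENTARY INFORMATION

### A. Monotonicity under domination

Assume first that $u$ and $v_j^2$ are integrable. Let $\Phi$ be $e^{-r^2}$ times the phonon vacuum. Feynman's formula [18] gives

$$Z_L=\langle\Phi|e^{-LH}|\Phi\rangle={\rm const}\times\mathbb E\,e^{S}.$$

Here $\mathbb E$ is a centered Gaussian average over paths on $[-L/2,L/2]$, independent of $u$ and $v_j$, and

$$S=\int dt\int dq\,u\cos(q\cdot x_t)+\sum_j\iint_{t'<t}dt\,dt'\int dq\,v_j^2e^{-\omega_j(t-t')}\cos q\cdot(x_t-x_{t'}).$$

Thus $S=\int\cos\ell(x)\,d\rho(\ell)$, where $\rho$ is a finite positive measure on linear functionals $\ell$ of the path. Domination implies $\rho_1\ge\rho_2$. We write $[\,\cdot\,]$ for the normalized average with weight $e^S$.

We use Ginibre's duplication argument [11]. For two independent Gaussian paths $x$ and $x'$, and any linear functional $\ell_0$, the difference $[\cos\ell_0]_1-[\cos\ell_0]_2$ is a positive multiple of

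$$\mathbb E\left\{\big(\cos\ell_0(x)-\cos\ell_0(x')\big)\,e^{S_1(x)+S_2(x')}\right\}.$$

Write $x=\xi-\eta$ and $x'=\xi+\eta$. The paths $\xi$ and $\eta$ are independent and identically distributed. The first factor becomes $2\sin\ell_0(\xi)\sin\ell_0(\eta)$, and the exponent becomes

$$\int\cos\ell(\xi)\cos\ell(\eta)\,d(\rho_1+\rho_2)+\int\sin\ell(\xi)\sin\ell(\eta)\,d(\rho_1-\rho_2).$$

On expanding the exponential, every term is a positive superposition of products $G(\xi)G(\eta)$. Each has average $(\mathbb EG)^2\ge0$. Comparing also with $\rho=0$, we find

$$[\cos\ell_0]_1\ge[\cos\ell_0]_2\ge0.\tag{A1}$$

Let $Z_L^0$ correspond to $V=0$. Then

$$\ln\frac{Z_L}{Z_L^0}=\int_0^1d\lambda\int dt\int dq\;u(q)\,[\cos q\cdot x_t]_{\lambda u,\,v}.\tag{A2}$$

By Eq. (A1), domination cannot decrease this ratio.

For the trap of Eq. (2), replace $u$ by $ue^{-\epsilon q^2}$, and for the Fröhlich model impose a cutoff. Both operations preserve domination. When they are removed, the quadratic forms converge, and so do the semigroups [14]. At fixed $L$, the ratio $Z_L/Z_L^0$ and the averages with $\ell_0=q\cdot x_0$ or $q\cdot(x_\tau-x_0)$ are built from these semigroups and bounded operators. The inequalities therefore survive.

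It remains to let $L\to\infty$. When $x$ and the oscillator coordinates are diagonal, $e^{-LH}$ preserves positivity [19] and $\Phi$ is strictly positive. States with $|\Psi|\le C\Phi$ are dense and satisfy $\langle\Psi|e^{-LH}|\Psi\rangle\le C^2Z_L$. Hence $-L^{-1}\ln Z_L\to E$, and likewise $-L^{-1}\ln Z_L^0\to E_0$. Equation (A2) then gives the monotonicity of $\phi$, whether or not the trap binds.

If it binds, $\psi$ is nonnegative and overlaps $\Phi$, so the normalized vector $e^{-LH}\Phi$ tends to $\psi$. The two path averages tend to $\langle\cos q\cdot x\rangle$ and $F(q,\tau)$. This proves Eq. (7).

### B. The rigid screened center

We prove that $\langle s\rangle\le d(d-1)/2$. If $d=3$ and $\beta\le3k$, this follows at once from $s\le\beta/k$.

In all other cases the rigid trap binds. For $d=2$ any attractive well does, and for $k=0$ the problem is hydrogenic. For $d=3$ and $\beta>3k>0$, the trial state $e^{-kr/2}$ has energy $k^2/4-\beta k/8<0$. It therefore suffices to bound $\langle s\rangle_{\rm rigid}$.

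For $k=0$, $\beta\langle r\rangle_{\rm rigid}=\beta d/2\kappa=d(d-1)/2$. For $k>0$ we use a Wronskian comparison. Let $\chi>0$ be the radial ground state, with energy $-\epsilon_0<0$, and define

$$y=\frac{s}{(d-1)r},\qquad h=\exp\left(-\int_0^r y\,dr'\right).$$

Since $-V=s'/r=(d-1)(y/r+y')$,

$$\frac{\Delta\chi}{\chi}=\epsilon_0-(d-1)\left(\frac yr+y'\right),\qquad\frac{\Delta h}{h}=y^2-y'-(d-1)\frac yr .$$

The function $W=r^{d-1}(\chi h'-h\chi')$ vanishes at $0$ and at $\infty$, and it obeys

$$W'=r^{d-1}\chi h\left\{y^2+(d-2)y'-\epsilon_0\right\}.\tag{B1}$$

The expression in braces changes sign at most once, from positive to negative. To see this, write $y=\beta/[(d-1)B(kr)]$ with $B(t)=t/(1-e^{-t})$. This function is increasing. It is also convex, because $B=\tfrac t2(1+\coth\tfrac t2)$ and $(z\coth z)''=2(z\coth z-1)/\sinh^2z>0$.

For $d=2$, $y^2$ decreases, which suffices. For $d=3$,

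$$y^2+y'=\frac{\beta\,[\beta-2kB'(kr)]}{4B(kr)^2}.$$

This decreases while it is positive, and stays negative once it is negative. It crosses the positive level $\epsilon_0$ at most once.

Thus $W$ first rises and then falls, so $W\ge0$. This means $y\le-\chi'/\chi$. An integration by parts gives

$$\langle s\rangle_{\rm rigid}=(d-1)\langle ry\rangle_{\rm rigid}\le-(d-1)\int r\chi\chi'\,d^dx=\frac{d(d-1)}2 .$$

### C. Bounds for the Fröhlich model

Write $K=\langle p^2\rangle=d\Omega_1/4$, $N=\langle H_b\rangle$ and $X=-\langle H_{\rm int}\rangle/2$. Then

$$E=K+\langle V\rangle+N-2X .$$

A joint dilation of the carrier and phonon coordinates shows that $H$ is unitarily equivalent to

$$\lambda^2p^2+V(x/\lambda)+H_b+\sqrt\lambda\,H_{\rm int}\qquad(\lambda>0).\tag{C1}$$

*Lower bound.* The average of Eq. (C1) in $\psi$ is minimal at $\lambda=1$. This gives the virial relation

$$2K=X+\langle rV'\rangle=X-\langle V\rangle+\beta k\langle e^{-kr}\rangle .$$

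Next, add an auxiliary set of modes $b(q)$ in their vacuum, and apply the unitary mixing $a\to\sqrt t\,a+\sqrt{1-t}\,b$, with $0\le t\le1$. The resulting state has mean energy $K+\langle V\rangle+tN-2\sqrt t\,X$. This is at least $E$, with equality at $t=1$, so $N\le X$. Therefore

$$\phi+E_p=-E\ge X-\langle V\rangle-K\ge K-\beta k .$$

*Upper bound.* We use the known fact that $E_0$ is a simple, isolated eigenvalue of the free polaron at zero total momentum [19,20]. If $K_f$ is the mean of $p^2$ in that state, the first-moment sum rule [9] reads $K_f=d\Omega_1^f/4$.

Replace $p^2$ by $p^2/\mu^2$, with $\mu<1$. First-order perturbation theory for $E_0$ and the variational principle for $E$ give

$$E_0(\mu)=E_0+(\mu^{-2}-1)K_f+o(1-\mu),\qquad E(\mu)\le E+(\mu^{-2}-1)K.\tag{C2}$$

By the same dilation, the lighter system is equivalent to one with the original mass and with parameters $(\mu\beta,\,k/\mu,\,\mu v^2)$. That system is dominated by the one with parameters $(\mu\beta,\,k,\,v^2)$. Furthermore, $\phi$ is convex in $\beta$ and vanishes at $\beta=0$, because $E$ is an infimum of affine functions of $\beta$. Hence $\phi(\mu)\le\mu\phi$. Combining this with Eq. (C2),

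$$(1-\mu)\,\phi\le(\mu^{-2}-1)(K-K_f)+o(1-\mu).$$

Dividing by $1-\mu$ and letting $\mu\to1$ gives $\phi\le2(K-K_f)$.

Finally, $E_p(\mu)$ is the free polaron energy at coupling $\mu v^2$. It is convex in $\mu$, since $\ln Z_L^0$ is, and it vanishes at $\mu=0$. Thus $E_p\le E_p'(1)=2K_f$. This completes the proof of Eq. (14).
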